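\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\Nb}{\mathcal N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bt}{{\,\bowtie}}

\title[Dominance complexes of grid graphs]{Dominance complexes and independence complexes of grid graphs contain all finite stable homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every finite simplicial complex is, up to suspension, a wedge summand of the dominance complex of a five-dimensional grid graph, and of every grid graph of dimension at least six whose sides are long enough. The same holds for the independence complexes of suitable grid graphs in each dimension at least six, and for both complexes of all large hypercubes. Hence these complexes have arbitrary torsion and are not wedges of spheres. We also show that their total Betti numbers are exponential in the number of vertices. In particular, the supersymmetric hard-core model on a hypercubic lattice of dimension at least seven is superfrustrated.
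\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the main results}
This paper concerns the homotopy types of two simplicial complexes associated with a grid graph.

Let $G$ be a finite simple graph. The simplices of the \emph{independence complex} $\I(G)$ are the independent sets of $G$. The simplices of the \emph{dominance complex} $\D(G)$, due to Ehrenborg and Hetyei \cite{EH}, are the complements of the dominating sets of $G$. A \emph{grid graph of dimension $d$} is a cartesian product $P_{n_1}\times\cdots\times P_{n_d}$ of paths with $n_i\ge2$ vertices, and the numbers $n_i$ are its \emph{sides}. The hypercube $Q_d$ is the case where all sides are $2$.

The complexes of grid graphs have been computed one family at a time. The homotopy type of $\I(P_n)$ was found by Kozlov \cite{Kozlov}. That of $\I(P_n\times P_k)$ was found by Adamaszek \cite{AdCyl} for $k=2,3$ and by Matsushita and Wakatsuki \cite{MW45,MW6} for $k=4,5,6$. The complex $\D(P_n)$ is homotopy equivalent to a sphere \cite{EH}. In \cite{MW}, which is our starting point, Matsushita and Wakatsuki identified the Alexander dual of $\D(G)$ with the neighborhood complex $\Nb(\overline G)$ of the complement of $G$. They also computed the homotopy types of $\D(P_n\times P_2)$ and $\I(P_n\times P_3\times P_2)$, and deduced the homology of $\D(P_n\times P_3)$.

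Each of these homotopy types is a (possibly trivial) wedge of spheres, and the number of spheres is at most linear in $n$. One may therefore ask whether the complexes of all grid graphs are wedges of spheres, and how large their homology can be. We show that in general they are as complicated as possible.

We call a finite complex $X$ a \emph{stable summand} of a finite complex $Y$ if some iterated suspension of $X$ is a homotopy retract of some iterated suspension of $Y$. After further suspensions, such a retract is a wedge summand. Let $X^{*k}$ denote the join of $k$ copies of $X$.

\begin{theorem}\label{thm D}
For every non-empty finite simplicial complex $X$, there are an integer $n_0$ and a real number $\varepsilon>0$ with the following property. Let $G$ be a grid graph satisfying one of the following conditions:
\begin{enumerate}[$(1)$]
\item $G$ has dimension five, all its sides are at least $n_0$, and at least three of them are odd.
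\item At least six sides of $G$ are at least $n_0$.
\item The dimension of $G$ is at least $n_0$.
\end{enumerate}
Then $X$ is a stable summand of $\D(G)$. More generally, so is $X^{*k}$ for $1\le k\le\lceil\varepsilon\,\#V(G)\rceil$.
\end{theorem}

\begin{theorem}\label{thm I}
The constants in Theorem \ref{thm D} can be chosen so that the following also holds. Let $G'=G\times P_{2l}$, where $G$ satisfies $(2)$ or $(3)$ and $l\ge1$, or $G$ satisfies $(1)$ and $l=1$. Then $X^{*k}$ is a stable summand of $\I(G')$ for $1\le k\le\lceil\varepsilon\,\#V(G')\rceil$.
\end{theorem}

Both theorems are proved in Section 7. They say nothing about dominance complexes in dimensions at most four or independence complexes in dimensions at most five. In particular, we do not settle the case of $P_m\times P_n$.

It is known that arbitrary homotopy types occur, up to suspension, when the graph may be designed for the purpose. Jonsson showed this for independence complexes of bipartite graphs, and Skwarski for those of planar graphs (see Barmak \cite{Barmak} for both results). Our graphs are given in advance, and it does not suffice to find a suitable induced subgraph in them. For example, $\I(P_{3k+1})$ is contractible, although most of its subpaths have non-contractible independence complexes.

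\subsection{Applications}
Our first application concerns torsion. As far as we know, no torsion has been exhibited before in either complex of a product of paths.

\begin{corollary}\label{cor torsion}
Let $A$ be a non-trivial finite abelian group, and let $K$ be one of the following complexes:
\begin{enumerate}[\rm(a)]
\item $\D(P_n^d)$, where $d\ge6$, or $d=5$ and $n$ is odd.
\item $\I(P_n^d)$, where $d\ge7$ and $n$ is even, or $\I(P_n^5\times P_2)$, where $n$ is odd.
\item $\D(Q_n)$ or $\I(Q_n)$.
\end{enumerate}
If $n$ is sufficiently large in terms of $A$, then $A$ is a direct summand of an integral homology group of $K$. In particular, $K$ is not homotopy equivalent to a wedge of spheres.
\end{corollary}

The second application concerns the total Betti number $\beta(K)=\sum_i\dim\tilde H_i(K;\mathbb Q)$. The number $\beta(\I(G))$ counts the ground states of the supersymmetric hard-core model on $G$. A lattice is called \emph{superfrustrated} if this number grows exponentially with the number of vertices \cite{FS}. Most lattices are expected to have this property, but the square lattice is regarded as an exception (see \cite{HS,JonssonTilings}). Exponential lower bounds have been proved for certain special lattices, for example by Fendley and Schoutens \cite{FS}, and by Adamaszek \cite{AdCycles} for the kagome lattice. We obtain one for hypercubic lattices, with a rate which does not depend on the dimension.

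\begin{corollary}\label{cor Betti}
There are absolute constants $\varepsilon>0$ and $n_1$ such that, for $n\ge n_1$, each complex $K$ in {\rm(a)}, {\rm(b)} and {\rm(c)} satisfies
\[ \beta(K)\ge 2^{\varepsilon v}. \]
Here $v$ is the number of vertices of the grid graph defining $K$.
\end{corollary}

Since $K$ has at most $2^v$ simplices, this is optimal apart from the value of $\varepsilon$.

\subsection{Method for finding summands}
Jonsson \cite{JonssonCycles} and Adamaszek \cite{AdCycles} found spheres in independence complexes by means of induced matchings with dominating transversals. We use a relative version of their idea: if the transversal leaves a subgraph $H$ undominated, then under a simple condition $\I(H)$ splits off. The difficulty is to leave a prescribed subgraph while dominating the whole rest of the grid, including its boundary.

We do this in two steps. First, we show that a prescribed network of paths can be cut out of $P_m\times P_n$, provided that a sparse set of vertices is removed beforehand. Second, we use the remaining factors of the grid to isolate copies of $P_m\times P_n$ from which exactly this set has been removed. The structure needed on the remaining factors is called a frame, and it exists already in dimension three.

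\subsection{Organization}
Section 2 collects the known facts that we use. In Section 3, we introduce balanced sets and prove that they give stable summands. In Section 4, we realize every finite complex by a subgraph of the square lattice. Sections 5 and 6 carry out the two steps described above, and Section 7 completes the proofs. The main notation is listed in Figure \ref{fig notation}.

\begin{figure}[h]
\caption{List of notation}\label{fig notation}
\begin{tabular}{|c|l l|}
\hline
$N(S)$, $N[S]$ & open and closed neighborhoods of a set & Subsection 2.1\\
$G^\bt$, $\W(G)$ & the doubled graph and its independence complex & Subsection 2.1\\
$X\preceq Y$ & $X$ is a stable summand of $Y$ & Subsection 2.3\\
$X_+$ & $X$ with a disjoint point & Subsection 2.3\\
$X^\vee$ & combinatorial Alexander dual & Subsection 2.3\\
$A_0,A_1,Z,T$ & the parts of a frame & Subsection 6.1\\
\hline
\end{tabular}
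\end{figure}

\section{Preliminaries}

\subsection{Graphs}
Apart from the square lattice $\ZZ^2$, all graphs are finite. For $S\subset V(G)$, let $N(S)$ be the set of vertices having a neighbor in $S$, let $N[S]=N(S)\cup S$, and let $G-S$ be the subgraph induced by $V(G)-S$. The symbol $\times$ denotes the cartesian product. The vertices of $P_n$ are $0,\dots,n-1$. We identify the signs $+$ and $-$ with $1$ and $-1$.

The graph $G^\bt$ has vertex set $V(G)\times\{+,-\}$, and its edges join $(v,+)$ to $(w,-)$ whenever $w\in N[v]$. We put
\[ \W(G)=\I(G^\bt). \]
If $G$ is bipartite, then reversing the signs over one color class gives an isomorphism $G^\bt\cong G\times P_2$ which preserves the first coordinate (see \cite[Subsection 5.2]{MW}).

\subsection{Independence complexes}
The independence complex of a disjoint union is the join of the independence complexes. Thus an isolated vertex makes $\I(\Gamma)$ contractible, and an isolated edge suspends it. We regard the complex of the empty graph as $S^{-1}$. We need two standard reductions.

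\begin{lemma}[fold lemma, Engstr\"om \cite{Engstrom}]\label{lem fold}
If $v\ne w$ and $N(v)\subset N(w)$ in a graph $\Gamma$, then $\I(\Gamma)\simeq\I(\Gamma-w)$.
\end{lemma}

\begin{lemma}[see Adamaszek \cite{AdSplit}]\label{lem edge}
Let $u$ and $v$ be distinct vertices of $\Gamma$ such that $\I(\Gamma-N[\{u,v\}])$ is contractible. Then adding or deleting the edge $uv$ does not change the homotopy type of $\I(\Gamma)$.
\end{lemma}

We call an isolated vertex of $\Gamma-N[\{u,v\}]$ a \emph{witness} for $uv$. Lemma \ref{lem edge} applies whenever there is a witness.

\subsection{Some facts from stable homotopy theory}
We write $X\preceq Y$ if $X$ is a stable summand of $Y$. Equivalently, a shift of the suspension spectrum of $X$ is a retract of that of $Y$. This relation is transitive, is compatible with joins, and is not affected by suspending either side.

For non-empty $X$, let $X_+$ be the disjoint union of $X$ and a point. Both $X$ and $S^0$ are retracts of $X_+$, and hence
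\begin{equation}\label{eq plus}
X^{*j}\preceq (X_+)^{*k}\qquad(1\le j\le k).
\end{equation}

For a simplicial complex $K$ on a ground set $V$, its \emph{combinatorial Alexander dual} is $K^\vee=\{\sigma\subset V\mid V-\sigma\notin K\}$. For the complex $X$ of the main theorems, we enlarge the ground set if necessary so that $X^\vee$ is non-empty.

\begin{theorem}[Matsushita; see {\cite[Subsection 5.2]{MW}}]\label{thm bowtie}
For every non-empty graph $G$, we have $\Sigma(\D(G)^\vee)\simeq\W(G)$.
\end{theorem}

\begin{lemma}\label{lem dual}
If $(X^\vee)^{*k}\preceq\W(G)$, then $X^{*k}\preceq\D(G)$.
\end{lemma}
\begin{proof}
The complex $K^\vee$ is homotopy equivalent to the complement of $K$ in the boundary of the simplex on $V$. Hence it is a Spanier--Whitehead dual of $K$ up to a shift \cite{SW}. This duality preserves retracts and smash products, and a join is a suspended smash product. The assertion now follows from Theorem \ref{thm bowtie}.
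\end{proof}

\section{Balanced sets}

In this section, we describe our way of splitting off summands. When $H$ is empty, the following lemma is due to Adamaszek \cite[Section 4]{AdCycles}, and the sphere it gives is a cross-cycle in the sense of Jonsson \cite{JonssonCycles}.

\begin{lemma}\label{lem retract}
Let $M$ be an induced matching of a graph $\Gamma$, and let $\sigma$ consist of one end of each edge of $M$. Put $H=\Gamma-N[\sigma]$. If no vertex of $H$ is adjacent to a vertex of $M$, then $\I(H)\preceq\I(\Gamma)$.
\end{lemma}
\begin{proof}
We may assume $\sigma\ne\emptyset$. By hypothesis, $K=\I(\Gamma)$ has the subcomplex
\[ K'=\I(M)*\I(H)=\Sigma^{\#\sigma}\I(H). \]
Let $K_0\subset K$ and $K_0'\subset K'$ consist of the simplices not containing $\sigma$. The simplices containing $\sigma$ are the same in $K$ and in $K'$, so $K/K_0=K'/K_0'$. Moreover, $K_0'$ is contractible, since it is the join of $\I(H)$ with the sphere $\I(M)$ minus one facet. Hence the composite $K'\hookrightarrow K\to K/K_0=K'/K_0'$ is a homotopy equivalence.
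\end{proof}

Suppose that signs are assigned to the vertices in a set $U$. We say that a vertex \emph{sees both signs in $U$} if it has a positive neighbor and a negative neighbor in $U$.

\begin{definition}
An independent set $S$ of $G$ is \emph{balanced} if signs can be assigned to $S$ so that every vertex of $N(S)$ sees both signs in $S$. A graph $G$ is \emph{two-sided} if signs can be assigned to $V(G)$ so that every vertex sees both signs in $V(G)$.
\end{definition}

For example, a grid graph of dimension at least two is two-sided. Indeed, give $v$ the sign $(-1)^{v_1}$. Then a neighbor in the first direction and a neighbor in the second direction have opposite signs.

\begin{proposition}\label{prop balanced}
If $S$ is a balanced set of $G$, then $\W(G-N[S])\preceq\W(G)$.
\end{proposition}
\begin{proof}
Let $s$ denote the signs on $S$. The vertices $S\times\{+,-\}$ span an induced matching $M$ of $G^\bt$. For $\sigma=\{(v,s(v))\mid v\in S\}$, we have $N[\sigma]=N[S]\times\{+,-\}$. This set contains all neighbors of $M$, so Lemma \ref{lem retract} applies.
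\end{proof}

The next lemma passes from $\I$ to $\W$. For a graph $\Gamma$, let $\Gamma^\circ$ be obtained by adding, for each $v\in V(\Gamma)$, a new $4$-cycle $a_vb_vc_vd_v$ and the edge $va_v$.

\begin{lemma}\label{lem squares}
If $\Gamma$ is bipartite, then $\I(\Gamma)\preceq\W(\Gamma^\circ)$.
\end{lemma}
\begin{proof}
Let $v\mapsto s_v\in\{+,-\}$ be a proper coloring of $\Gamma$. The edges
\[ (a_v,s_v)(b_v,-s_v)\quad\text{and}\quad(c_v,-s_v)(d_v,s_v)\qquad(v\in V(\Gamma)) \]
form an induced matching $M$ of $(\Gamma^\circ)^\bt$. Let $\sigma$ consist of the vertices $(a_v,s_v)$ and $(c_v,-s_v)$. Then $N[\sigma]$ consists of all vertices over the new cycles and all vertices $(v,-s_v)$. The remaining vertices $(v,s_v)$ span a copy of $\Gamma$ and have no neighbor in $M$. Apply Lemma \ref{lem retract}.
\end{proof}

\section{Subgraphs of the square lattice}

The goal of this section is the following proposition. The subgraph in it need not be induced.

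\begin{proposition}\label{prop lattice}
For every finite simplicial complex $X$, there is a finite subgraph $H$ of the square lattice such that $X\preceq\W(H)$.
\end{proposition}

\subsection{Planar graphs}
We begin with a form of Skwarski's theorem. Results of this kind for planar graphs and for graphs of bounded degree are proved in \cite{Barmak}, and the subdivision of an edge used below is due to Csorba \cite{Csorba}. We include a proof of the exact statement that we need.

\begin{lemma}\label{lem planar}
For every finite simplicial complex $X$, there is a planar bipartite graph $\Gamma$ of maximum degree at most three such that $\I(\Gamma)$ is homotopy equivalent to an iterated suspension of $X$.
\end{lemma}
\begin{proof}
We use two operations, each of which suspends the independence complex.

(A) Choose a vertex $v$ and $U\subset N(v)$. Attach a new path $v,y,x,v'$, and replace the edge $uv$ by $uv'$ for each $u\in U$.

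To undo this, for each $u\in U$ add $uv$ with witness $x$, and then delete $uv'$ with witness $y$. Now $N(v')\subset N(y)$, so we may delete $y$. What remains is the original graph and the isolated edge $xv'$. Note that for $\#U=1$, operation (A) replaces an edge by a path of length four.

(B) Let $ac$ and $bd$ form an induced matching. Delete these two edges, and add new vertices $z,p_{ab},p_{bc},p_{cd},p_{da}$, where $p_{uv}$ is adjacent to $u$, $v$ and $z$.

To undo this, add $ac$ and $bd$ with witness $z$, and delete $ap_{ab}$ with witness $p_{bc}$. In the complement of $N[\{b,p_{ab}\}]$, the vertices $p_{cd}$ and $p_{da}$ are leaves attached to the adjacent vertices $c$ and $a$. There the fold lemma deletes $a$ and isolates $p_{da}$. Hence Lemma \ref{lem edge} allows us to delete $bp_{ab}$. Now $p_{ab}$ is a leaf attached to $z$, and the fold lemma deletes $p_{bc}$, $p_{cd}$ and $p_{da}$. What remains is the original graph and the isolated edge $zp_{ab}$.

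Start with the graph whose vertices are the non-empty simplices of $X$ and whose edges are the incomparable pairs. Its independence complex is the barycentric subdivision of $X$. Draw it in the plane with transverse double crossings. After subdividing edges by (A), we may assume that each crossing lies in its own small disc, and that it is a crossing of two edges which form an induced matching and end on the boundary of the disc. Operation (B) replaces the two edges by a copy of $P_3\times P_3$ with corners $a,b,c,d$, so it removes the crossing.

As long as there is a vertex of degree at least four, apply (A) to two of its neighbors which are consecutive in the drawing. Finally, replace every edge by a path of length four. The resulting graph has the required properties.
\end{proof}

\subsection{Expansions}
Next we study operations which suspend $\W$. It is convenient to allow a sign $\theta(e)$ on each edge $e$ of $G$. Let $\W(G,\theta)$ be the independence complex of the graph on $V(G)\times\{+,-\}$ with edges
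\[ (v,+)(v,-)\quad(v\in V(G)),\qquad (v,s)(w,-\theta(vw)s)\quad(vw\in E(G),\ s=\pm). \]
If all edges are positive, this is $\W(G)$. \emph{Switching} at a vertex, that is, reversing the signs of all edges at it, does not change the isomorphism type of $\W(G,\theta)$.

Part (2) of the next lemma is a variant of a replacement of ladders due to Okura \cite{Okura}.

\begin{lemma}\label{lem contraction}
The following hold:
\begin{enumerate}[$(1)$]
\item If $v$ is a leaf with neighbor $w$, then $\W(G,\theta)\simeq\Sigma\W(G-\{v,w\},\theta)$.
\item Suppose that $o$ has exactly two neighbors $p$ and $q$, which are non-adjacent and have no other common neighbor. Define $(G',\theta')$ by deleting $p$ and $o$, and replacing each edge $up$ with $u\ne o$ by an edge $uq$ of sign $-\theta(up)\theta(po)\theta(oq)$. Then $\W(G,\theta)\simeq\Sigma\W(G',\theta')$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By switching, assume $\theta(vw)=+$. Since $N((v,s))\subset N((w,s))$ for both signs $s$, the fold lemma deletes $(w,+)$ and $(w,-)$. This isolates the edge over $v$.

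(2) By switching at $o$ and $p$, assume $\theta(po)=\theta(oq)=+$. Let $x$ be a neighbor of $(p,s)$ which does not lie over $p$ or $o$. Add the edge from $x$ to $(q,-s)$ with witness $(o,-s)$, and then delete the edge from $x$ to $(p,s)$ with witness $(o,s)$. After doing this for all $s$ and $x$, each edge $up$ with $u\neq o$ has become an edge $uq$ of the opposite sign. Then $p$ is a leaf, and (1) applies.
\end{proof}

In particular, a component which is a tree only suspends $\W$ some number of times.

An \emph{expansion} of a graph attaches a new path $q,o,p$ at a vertex $q$ and transfers some of the old edges at $q$ to $p$. For example, an edge can be replaced by a path of any odd length by repeated expansions. If $\tilde H$ is obtained from $H$ by expansions, then each cycle $C$ of $H$ determines a cycle $\tilde C$ of $\tilde H$. We write $|C|$ for the length of $C$.

\begin{lemma}\label{lem expansion}
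Let $\tilde H$ be obtained from $H$ by $j$ expansions. If $|\tilde C|\equiv|C|\pmod 4$ for every cycle $C$ of $H$, then $\W(\tilde H)\simeq\Sigma^j\W(H)$.
\end{lemma}
\begin{proof}
Undoing the expansions by Lemma \ref{lem contraction} (2), we obtain $\W(\tilde H)\simeq\Sigma^j\W(H,\theta)$ for some $\theta$. In each step, a cycle either keeps its length and the product of its signs, or becomes shorter by two and reverses this product. Hence the product of $\theta$ over $C$ is $(-1)^{(|\tilde C|-|C|)/2}=1$. Switch so that a maximal spanning forest of $H$ is positive. Then all edges are positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop lattice}]
Let $\Gamma$ be as in Lemma \ref{lem planar}. Then $X\preceq\W(\Gamma^\circ)$ by Lemma \ref{lem squares}. The graph $\Gamma^\circ$ is planar and bipartite, and its maximum degree is at most four. Every planar graph of maximum degree at most four has a subdivision which is a subgraph of the square lattice \cite{Valiant}. Take such a drawing of $\Gamma^\circ$ and magnify it by a large even factor.

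Move each vertex $v$ in one color class of $\Gamma^\circ$ to $v+(1,0)$. Its horizontal paths are lengthened or shortened by one, and a vertical first edge from $v$ to $v+(0,\pm1)$ is replaced by the path $v+(1,0)$, $v+(1,\pm1)$, $v+(0,\pm1)$. Now every edge of $\Gamma^\circ$ is drawn as a path of odd length. If this length is $3$ modulo $4$, replace one edge in the middle of a long straight part by the other three sides of a unit square. All lengths are then $1$ modulo $4$, and Lemma \ref{lem expansion} applies to the resulting subgraph $H$.
\end{proof}

\section{Punctured grid graphs}

In this section, we cut a prescribed graph out of $P_m\times P_n$ after removing an independent set. For the next section, it is essential that the punctured grid remains two-sided.

\begin{proposition}\label{prop punctured}
For every finite simplicial complex $X$, there are $n_0$ and $c>0$ with the following property. If $m,n\ge n_0$, then $B=P_m\times P_n$ has an independent set $J$ such that $B-J$ is two-sided and $X^{*k}\preceq\W(B-J)$ for some $k\ge cmn$.
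\end{proposition}

\subsection{A network of staircases}
Take $r$ and $t$ as large as possible so that, after a translation, $B$ contains the lattice points of $[-20,20r+20]\times[-22,22t+22]$. Define
\[ f(x)=\min_{0\le i\le r}|x-20i|,\qquad g(y)=\min_{0\le j\le t}|y-22j|,\qquad h(x,y)=f(x)+g(y). \]
The function $h$ changes by exactly one along each edge. Let $L$ be the subgraph of $B$ induced by the vertices with $h\in\{10,11\}$. A \emph{junction} is a point $(10a,11b)$ such that $a+b$ is odd, $-1\le a\le2r+1$ and $-1\le b\le2t+1$. It is \emph{inner} if $0\le a\le2r$ and $0\le b\le2t$.

Consider a rectangle $[10a,10a+10]\times[11b,11b+11]$ with $-1\le a\le2r$ and $-1\le b\le2t$. The functions $(f,g)$ identify it with $[0,10]\times[0,11]$. In these coordinates, the part of $L$ in the rectangle is the path
\[ (z_0,z_1,\dots,z_{21})=\big((10,0),(10,1),(9,1),(9,2),\dots,(1,10),(0,10),(0,11)\big). \]
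We call it a \emph{staircase}. It joins two junctions, its first and last edges are vertical, and it meets other staircases only within these two edges. The graph $L$ is the union of the staircases and some leaves. These leaves are the points with $(f,g)=(11,0)$, and they are attached to non-inner junctions. See Figure \ref{fig junction}.

\begin{figure}[t]
\begin{tikzpicture}[scale=.42]
\draw[lightgray] (-5,-5) grid (5,5);
\foreach \p in {-1,1}{\foreach \q in {-1,1}{
\draw[very thick] (0,0)--(0,\q)--(\p,\q)--(\p,2*\q)--(2*\p,2*\q)--(2*\p,3*\q)--(3*\p,3*\q)--(3*\p,4*\q)--(4*\p,4*\q)--(4*\p,5*\q)--(5*\p,5*\q);
\foreach \x/\y in {2/0,3/1,4/2,5/3,4/0,5/1,0/3,1/4,2/5,0/5}{\fill (\p*\x,\q*\y) circle (.2);}
\draw[fill=white] (3*\p,3*\q) circle (.24);}}
\foreach \x/\y in {1/0,-1/0,0/2,0/-2}{\node at (\x,\y) {$\times$};}
\end{tikzpicture}
\caption{The graph $L$ near an inner junction. Black dots belong to $S$ and crosses to $J_0$. White dots are the possible points of $J_1$.}\label{fig junction}
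\end{figure}

Let $\Lambda$ be the graph whose vertices are the inner junctions and whose edges are the staircases between them. It is a piece of the square lattice in diagonal position. Let $H$ be given by Proposition \ref{prop lattice}. If $m$ and $n$ are large, then $\Lambda$ has a subgraph $H'$ consisting of $k\ge cmn$ disjoint copies of $H$, where $c>0$ depends only on $H$. We have $X^{*k}\preceq\W(H')$.

Let $J_1$ consist of the vertices $z_6$ and $z_{15}$ of every staircase which is not an edge of $H'$.

\begin{lemma}\label{lem network}
The complex $\W(L-J_1)$ is homotopy equivalent to an iterated suspension of $\W(H')$.
\end{lemma}
\begin{proof}
The components of $L-J_1$ containing no vertex of $H'$ are trees. In the other components, a staircase which has been cut contributes a pendant path $z_2,\dots,z_5$ or $z_{19},\dots,z_{16}$ with four vertices. By Lemma \ref{lem contraction} (1), we may discard these trees and paths.

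The remaining graph is obtained from $H'$ by expansions. Each vertex $o$ is replaced by the path $o-(0,1),\,o,\,o+(0,1)$. Each edge is replaced by a path of length $19$, which joins the upper end at the lower junction to the lower end at the upper junction.

Let $C$ be a cycle of $H'$. Then $|\tilde C|=19|C|+2e$, where $e$ counts the vertices of $C$ which are not local extrema of the vertical coordinate along $C$. Both $|C|$ and the number of local extrema are even, so $e$ is even. Thus $|\tilde C|\equiv|C|\pmod4$, and Lemma \ref{lem expansion} applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop punctured}}
Let $J_0$ consist of the following vertices $(x,y)$:
\begin{enumerate}[(i)]
\item those with $h=9$ such that $f(x)=0$ or $g(y)=0$;
\item those with $h=12$ such that $f$ has a local maximum at $x$ or $g$ has a local maximum at $y$.
\end{enumerate}
Put $J=J_0\cup J_1$. On $J_0$, the value of $(f,g)$ is $(0,9)$, $(9,0)$, $(10,2)$ or $(1,11)$. On $J_1$, it is $(7,3)$ or $(3,8)$. Hence every point of $J$ belongs to $o+\Omega$ for some junction $o$, where
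\[ \Omega=\{(\pm1,0),\ (0,\pm2),\ (\pm3,\pm3)\}. \]
Distinct junctions differ by at least ten in some coordinate. Therefore $J$ is independent.

We next show that $B-J$ is two-sided. Give $(x,y)$ the sign $(-1)^x$, and then reverse the sign of $o+(0,1)$ for every junction $o$. A junction $o$ sees both signs at its neighbors $o\pm(0,1)$, which are not in $J$. Let $E$ be the union of the sets $o+(\Omega\cup\{(0,1)\})$. It has distance at least seven from the boundary of $B$. The only pairs in $E$ at distance two on a horizontal or vertical line are the pairs $o\pm(1,0)$. Hence every vertex other than a junction has a horizontal neighbor and a vertical neighbor outside $E$, and these have opposite signs.

Finally, put
\[ S=\{v\mid h(v)\le8,\ h(v)\text{ is even}\}\cup\{v\mid h(v)\ge13,\ h(v)\text{ is odd}\}. \]
This is an independent set disjoint from $J$, and it has no neighbor in $L$. Let $v$ be a vertex outside $S\cup V(L)\cup J_0$. We claim that $v$ has both a horizontal and a vertical neighbor in $S$. If $h(v)\ne9,12$, then all its neighbors lie in $S$. If $h(v)=9$, then $h$ can be decreased in both directions since (i) fails. If $h(v)=12$, then $h$ can be increased in both directions since (ii) fails.

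Thus $S$, with the signs $(-1)^x$, is a balanced set of $B-J$. Removing its closed neighborhood from $B-J$ leaves $L-J_1$. Lemma \ref{lem network} and Proposition \ref{prop balanced} give
\[ X^{*k}\preceq\W(H')\preceq\W(L-J_1)\preceq\W(B-J), \]
as required. \qed

\section{Frames}

In this section, we produce the punctured graph $B-J$ from a balanced set of a product $B\times F$. Subsection 6.1 gives the general construction. Subsections 6.2 and 6.3 verify its hypotheses for grid graphs $F$.

\subsection{Balanced sets in products}

\begin{definition}
A \emph{frame} on a graph $F$ consists of signs $\eta\colon V(F)\to\{+,-\}$ and a partition of $V(F)$ into independent sets $A_0$, $A_1$, $Z$ and $T$ satisfying the following conditions:
\begin{enumerate}[(F1)]
\item $N(T)\subset Z$.
\item Every vertex of $Z$ sees both signs in $A_0$ and both signs in $A_1$.
\item Every vertex of $N(Z)\cup T$ sees both signs in $Z$.
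\end{enumerate}
The frame is \emph{strong} if there is a partition $Z=Z_0\sqcup Z_1$ such that every vertex of $N(Z)\cup T$ sees both signs in $Z_0$ and both signs in $Z_1$.
\end{definition}

\begin{proposition}\label{prop product}
Let $F$ be a graph with a frame, and let $B$ be a two-sided bipartite graph. Let $V(B)=C\sqcup J$, where $B-J$ is two-sided. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $J$ is independent.
\item The frame is strong, and $B-C$ is two-sided.
\end{enumerate}
Then $B\times F$ has a balanced set $S$ such that the complement of $N[S]$ is $C\times T$. This set spans $\#T$ disjoint copies of $B-J$. If moreover $N[Z]=V(F)$, then
\[ S\subset(J\times Z)\cup\big(C\times(A_0\cup A_1)\big). \]
\end{proposition}
\begin{proof}
Let $B_0$ and $B_1$ be the color classes of $B$. In case (a), put $Z_0=Z_1=Z$. Let $S$ be the union, over $i=0,1$, of the three sets
\[ (J\cap B_i)\times Z_i,\qquad (C\cap B_i)\times(A_i\cap N(Z)),\qquad B_i\times(A_i-N(Z)). \]
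Each layer $V(B)\times\{y\}$ meets $S$ in an independent set. For $v\in B_i$, the set of $y$ with $(v,y)\in S$ is $A_i$ if $v\in C$, and is $Z_i\cup(A_i-N(Z))$ if $v\in J$. These sets are independent too. Hence $S$ is independent.

Choose signs $s$ on $V(B)$ which show that $B-J$ is two-sided, and in case (b) also that $B-C$ is two-sided. Choose signs $s'$ which show that $B$ is two-sided. Give $(v,y)$ the sign $s(v)\eta(y)$ in the first two sets, and $s'(v)$ in the third. Let $(v,y)\notin S$ with $v\in B_i$. There are the following cases:
\begin{itemize}
\item $y\in Z$ and $v\in C$. Then $(v,y)$ sees both signs in $S$ by (F2) for $A_i$.
\item $y\in Z$ and $v\in J$. This occurs only in case (b), with $y\in Z_{1-i}$. Then $(v,y)$ sees both signs in its own layer, since $B-C$ is two-sided.
\item $y\in N(Z)\cup T$ and $v\in J$. Then $(v,y)$ sees both signs in $\{v\}\times Z_i$.
\item $y\in A_{1-i}\cap N(Z)$ and $v\in C$, or $y\in A_{1-i}-N(Z)$. Then $(v,y)$ sees both signs in its own layer, since $B-J$ and $B$ are two-sided.
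\item $y\in T$ and $v\in C$. Then $(v,y)$ has no neighbor in $S$, by (F1).
\end{itemize}
Thus $S$ is balanced, and the complement of $N[S]$ is $C\times T$. If $N[Z]=V(F)$, then the third set above is empty, which gives the last assertion.
\end{proof}

\subsection{Frames in dimension at least four}
The following construction uses the syndrome coloring familiar from Hamming codes.

\begin{lemma}\label{lem frame four}
Let $F=P_{n_1}\times\cdots\times P_{n_e}$ be a grid graph with $e\ge4$. Let $F_0$ and $F_1$ be its sets of vertices with even and odd coordinate sum, respectively. The following hold:
\begin{enumerate}[$(1)$]
\item There is a strong frame with $Z=F_0$ and $T=\emptyset$.
\item If $n_1,\dots,n_4\ge5$, there is a strong frame with $Z=F_1$ and $\#T\ge2^{-13}\#V(F)$.
\item If $e\ge8$, there is a strong frame with $Z=F_1$ and $\#T\ge\#V(F)/(2n_1\cdots n_8)$.
\end{enumerate}
\end{lemma}
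\begin{proof}
Let $\gamma_1,\dots,\gamma_4$ be the four elements of $(\ZZ/2)^2$, and put $\gamma_{i+4}=\gamma_i$. Color $y\in V(F)$ by
\[ (\gamma'(y),\gamma''(y))=\sum_iy_i\gamma_i. \]
A step in direction $i$ adds $\gamma_i$ to the color, so every vertex has neighbors of all four colors.

Let $Z$ be one of $F_0$ and $F_1$, and let $T$ be a subset of the other. Put $\eta=(-1)^{\gamma''}$. Divide $Z$ into $Z_0$ and $Z_1$, and $V(F)-(Z\cup T)$ into $A_0$ and $A_1$, according to the value of $\gamma'$. This is a strong frame provided that every vertex of $Z$ has neighbors of all four colors outside $T$. In particular, (1) follows.

For (2), let $T$ consist of the vertices $y\in F_0$ with $y_i\equiv2\pmod4$ and $y_i\le n_i-3$ for $i=1,\dots,4$. If a neighbor of $z\in Z$ in a direction $i\le4$ lies in $T$, then the opposite neighbor exists and does not lie in $T$. There are $\lfloor(n_i-1)/4\rfloor\ge n_i/8$ choices for each $y_i$ with $i\le4$, and at least half of the choices of the other coordinates have even sum. This gives the bound on $\#T$.

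For (3), let $T$ consist of the vertices $y\in F_0$ with $y_1=\dots=y_8=0$. A vertex of $Z$ has a neighbor in $T$ in at most one of the first eight directions, while each color occurs in two of these directions.
\end{proof}

\subsection{Frames in dimension three}

\begin{lemma}\label{lem frame three}
Let $n_1,n_2,n_3\ge13$ be odd. Then $F=P_{n_1}\times P_{n_2}\times P_{n_3}$ has a frame with $\#T\ge24^{-3}\#V(F)$.
\end{lemma}
\begin{proof}
We first construct a frame with $T=\emptyset$, and then modify it locally.

\smallskip
\noindent\textbf{Step 1.} Divide the vertices $(x,y)$ of $P_{n_1}\times P_{n_2}$ into four types:
\begin{align*}
\mathsf a&:\ x,y\text{ are even and }x+y\equiv0\pmod 4, & \mathsf b&:\ x,y\text{ are odd},\\
\mathsf c&:\ x,y\text{ are even and }x+y\equiv2\pmod 4, & \mathsf d&:\ x+y\text{ is odd}.
\end{align*}
Since the sides are odd, an odd coordinate is never extreme. Hence a vertex of type $\mathsf d$ has exactly one neighbor of type $\mathsf a$, exactly one of type $\mathsf c$, and at least one of type $\mathsf b$. For type $\mathsf c$, put $\delta(x,y)=(-1)^{x/2}$. For type $\mathsf d$, let $\delta$ be the value at the neighbor of type $\mathsf c$. Assign a part and a sign to $(x,y,z)$ as follows:
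\[
\begin{array}{c|cccc}
 & \mathsf a & \mathsf b & \mathsf c & \mathsf d\\ \hline
z\text{ even} & A_0,\ (-1)^{z/2} & A_0,\ -(-1)^{z/2} & A_1,\ -\delta & Z,\ (-1)^x\\
z\text{ odd} & Z,\ (-1)^x & Z,\ (-1)^x & A_0,\ + & A_1,\ \delta
\end{array}
\]
Adjacent vertices lie in different parts, so the parts are independent.

We check (F2). Consider a vertex of type $\mathsf d$ in an even layer. It sees both signs in $A_0$ at its neighbors of types $\mathsf a$ and $\mathsf b$. It sees both signs in $A_1$ at its neighbor of type $\mathsf c$ and a neighbor in the $z$-direction.

A vertex of type $\mathsf a$ or $\mathsf b$ in an odd layer sees both signs in $A_0$ at its two neighbors in the $z$-direction. For type $\mathsf a$, a neighbor in the $x$-direction and one in the $y$-direction have opposite values of $\delta$. For type $\mathsf b$, two of the four points $(x\pm1,y\pm1)$ have type $\mathsf c$, and they have opposite values of $\delta$. So in both cases the vertex sees both signs in $A_1$.

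We check (F3). A vertex outside $Z$ in an even layer sees both signs in $Z$ at its neighbors in the $x$- and $y$-directions. A vertex of type $\mathsf d$ in an odd layer does so at its neighbors of types $\mathsf a$ and $\mathsf b$. A vertex of type $\mathsf c$ in an odd layer is not in $N(Z)$.

\smallskip
\noindent\textbf{Step 2.} Let $o$ be a vertex whose coordinates are all $6$ modulo $12$ and whose distance from each face of $F$ is at least six. It has type $\mathsf a$ and lies in an even layer. Using coordinates with origin $o$, make the following changes:
\begin{itemize}
\item Move $o$ to $T$, and reverse the signs of $\pm(1,1,0)$.
\item Move $\pm(1,0,1)$ from $A_1$ to $A_0$, with sign $\eta(o)$.
\item Move $\pm(3,0,1)$ from $A_1$ to $A_0$, with sign $-\eta(o)$.
\item Move $\pm(2,0,1)$ from $A_0$ to $Z$.
\end{itemize}
All neighbors of $o$ and of the new vertices of $A_0$ lie in $Z$, and all vertices of $Z$ have odd coordinate sum. Hence the parts remain independent and (F1) holds. The set $N(Z)$ is unchanged and contains $o$, and the old vertices of $Z$ keep their signs. Hence (F3) holds.

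It remains to check (F2) at the new vertices of $Z$, and at those for which a neighbor in $A_0$ or $A_1$ has been removed or has changed its sign. Up to the symmetry $v\mapsto-v$, these are listed below, each with two neighbors of opposite signs in the part concerned.
\[
\begin{array}{l|c|l}
\text{vertex of }Z & \text{part} & \text{neighbors}\\ \hline
(1,0,0) & A_0 & (1,1,0),\ (1,-1,0)\\
(0,1,0) & A_0 & (1,1,0),\ (-1,1,0)\\
(2,1,0) & A_0 & (2,2,0),\ (3,1,0)\\
(1,2,0) & A_0 & (2,2,0),\ (1,3,0)\\
(0,0,1) & A_0 & (0,0,2),\ (1,0,1)\\
(2,0,1) & A_0 & (1,0,1),\ (3,0,1)\\ \hline
(2,0,1) & A_1 & (2,0,0),\ (2,1,1)\\
(0,0,1) & A_1 & (-1,0,1),\ (0,1,1)\\
(4,0,1) & A_1 & (5,0,1),\ (4,1,1)\\
(x,\pm1,1),\ x=1,3 & A_1 & (x-1,\pm1,1),\ (x+1,\pm1,1)\\
(x,0,0),\ x=1,3 & A_1 & (2,0,0),\ (x,0,-1)\\
(x,0,2),\ x=1,3 & A_1 & (2,0,2),\ (x,0,3)
\end{array}
\]
The changes and this verification involve only vertices whose coordinates differ from those of $o$ by at most five. We may therefore make the changes at all such $o$ simultaneously. Then $\#T=\prod_i\lfloor(n_i-1)/12\rfloor\ge24^{-3}\#V(F)$.
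\end{proof}

\begin{remark}
By (F1) and (F2), every neighbor of $T$ has degree at least five. So a two-dimensional grid graph has no frame with $T\ne\emptyset$. This is why our argument stops at dimension five.
\end{remark}

\section{Proofs of the main results}

We combine Sections 5 and 6 in the following proposition.

\begin{proposition}\label{prop final}
For every finite simplicial complex $X$, there are $n_0$ and $c>0$ with the following property. If $G$ satisfies one of the conditions of Theorem \ref{thm D}, then $G$ has a balanced set $S$ such that $X^{*k}\preceq\W(G-N[S])$ for some $k\ge c\,\#V(G)$. Under condition $(2)$ or $(3)$, there is moreover a balanced set $S'\subset N(S)$ of $G$ with $N[S']=V(G)$.
\end{proposition}
\begin{proof}
Let $m_0\ge13$ be large enough for Proposition \ref{prop punctured}. First suppose that (1) or (2) holds with $m_0$ in place of $n_0$. Write $G=B\times F$, where $B=P_m\times P_n$ with $m,n\ge m_0$, and where $F$ satisfies the hypothesis of Lemma \ref{lem frame three} or of Lemma \ref{lem frame four} (2), respectively. Take $J$ from Proposition \ref{prop punctured}, and take $S$ from Proposition \ref{prop product} (a). Then
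\[ \W(G-N[S])=\W(B-J)^{*\#T}. \]
Since $\#T/\#V(F)$ is bounded below by an absolute constant, the first assertion follows.

Next we consider (3). By Proposition \ref{prop punctured}, there is a two-sided induced subgraph $R$ of $P_{m_0}\times P_{m_0}$ with $X^{*j}\preceq\W(R)$ for some $j\ge1$. Since $P_{m_0}$ is an induced subgraph of $Q_{m_0}$, the graph $R$ is an induced subgraph of every grid graph of dimension $q=2m_0$. Put $n_0=q+15$, and let $G$ have dimension at least $n_0$.

By the previous paragraphs, we may assume that at most five sides of $G$ are at least $m_0$. Write $G=B'\times B''\times F$, where $B'$ has dimension $q$, $B''$ has dimension two, and the sides of $B'$ and $B''$ and the first eight sides of $F$ are less than $m_0$. Embed $R$ in $B'$, and put
\[ B=B'\times B'',\qquad C=V(R)\times\{(0,0)\},\qquad J=V(B)-C. \]
The signs $(v,w)\mapsto(-1)^{v_1+w_1}$ show that $B-C$ is two-sided. Indeed, for $w\ne(0,0)$ we use neighbors in the first two directions of $B'$, and for $w=(0,0)$ we use the two directions of $B''$. Take $S$ from Proposition \ref{prop product} (b) and Lemma \ref{lem frame four} (3). Then $\W(G-N[S])=\W(R)^{*\#T}$ and $\#T\ge\#V(G)/(2m_0^{q+10})$. This proves the first assertion.

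Under condition (2) or (3), we used a frame with $Z=F_1$. Hence $S$ and the complement of $N[S]$ both lie in $(J\times F_1)\cup(C\times F_0)$, where $C=V(B)-J$. Apply Proposition \ref{prop product} again, with the frame of Lemma \ref{lem frame four} (1). We obtain a balanced set $S'\subset(J\times F_0)\cup(C\times F_1)$ with $N[S']=V(G)$. This set lies in $N(S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm D}]
Apply Proposition \ref{prop final} to $(X^\vee)_+$. By \eqref{eq plus} and Proposition \ref{prop balanced}, we have $(X^\vee)^{*k}\preceq\W(G)$ for $1\le k\le\lceil c\,\#V(G)\rceil$. Now use Lemma \ref{lem dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm I}]
Apply Proposition \ref{prop final} to $X_+$, and put $H=G-N[S]$. Divide $G'=G\times P_{2l}$ into $l$ consecutive copies of $G\times P_2\cong G^\bt$. In the first, third, fifth, \dots\ copies, take the matching and the set $\sigma$ associated with $S$ in the proof of Proposition \ref{prop balanced}. In the other copies, if there are any, take those associated with $S'$.

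Since $S\cap S'=\emptyset$, the union of these matchings is an induced matching of $G'$. Since $S'\cap V(H)=\emptyset$, it has no neighbor in the $\lceil l/2\rceil$ copies of $H\times P_2$ lying in the odd-numbered copies of $G\times P_2$. The union of the sets $\sigma$ dominates all other vertices. Hence Lemma \ref{lem retract} gives
\[ \W(H)^{*\lceil l/2\rceil}\preceq\I(G'). \]
It follows that $(X_+)^{*k}\preceq\I(G')$ for some $k\ge c\,\#V(G')/4$, and we conclude by \eqref{eq plus}. To obtain constants valid for both theorems, take the larger $n_0$ and the smaller $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor torsion} and \ref{cor Betti}]
Every listed complex is covered by Theorem \ref{thm D} or \ref{thm I} once $n>n_0$. If $X\preceq K$, then the reduced homology of $X$ is a direct summand of that of $K$, up to a shift of degrees. For Corollary \ref{cor torsion}, take a finite complex $X$ with $H_1(X;\ZZ)\cong A$. For Corollary \ref{cor Betti}, let $X$ consist of three points, so that $\beta(X^{*k})=2^k$.
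\end{proof}

\begin{remark}
Since $\Sigma\Nb(\overline G)\simeq\I(G\times P_2)$ for a grid graph $G$ \cite{MW}, Theorem \ref{thm D} also holds with $\Nb(\overline G)$ in place of $\D(G)$.
\end{remark}

\end{document}
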